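# A short proof of consistency and asymptotic normality of the maximum pseudolikelihood estimator for marked Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** Billiot, Coeurjolly and Drouilhet proved that the maximum pseudolikelihood estimator is strongly consistent and asymptotically normal for locally stable, finite range exponential families of marked Gibbs point processes. We derive these results directly from the Georgii–Nguyen–Zessin formula and the ergodic theorem. No central limit theorem and no general theory of contrast estimators is quoted. The proof also removes two of the original assumptions: the polynomial bound on the sufficient statistics, and the condition ensuring that the asymptotic covariance matrix is invertible.

## 1. Introduction

The likelihood of a Gibbs point process involves an intractable normalizing constant. The pseudolikelihood, due to Besag (1975) and extended to marked point processes by Jensen and Møller (1991), does not. Billiot, Coeurjolly and Drouilhet (2008), hereafter BCD, showed that its maximizer is strongly consistent and asymptotically normal for the usual exponential family models, even in the presence of a phase transition. Our aim is a short proof of their two theorems.

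Let us first describe the existing proofs. The one in BCD has three components.

1. Limit theorems for minimum contrast estimators are taken from Guyon (1995), and their hypotheses are verified.
2. The score is cut into a lattice field, to which the central limit theorem of Jensen and Künsch (1994) for conditionally centred fields is applied.
3. The covariance matrix is bounded below through conditional variances. This needs a further assumption, called **[SDP]**, which is checked model by model.

Later work extends this scheme. Coeurjolly and Lavancier (2017) shorten the first component by convexity. Other versions of the central limit theorem are proved by Comets and Janžura (1998), who treat lattice Markov fields without stationarity, and by Coeurjolly and Lavancier (2013, 2017). Analogues of **[SDP]** appear in Coeurjolly and Drouilhet (2010) and Coeurjolly and Lavancier (2013). For inhomogeneous models, Ba and Coeurjolly (2023) and Jensen et al. (2025) assume non-degeneracy outright.

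In the present proof, one elementary inequality replaces the first component, and one integration by parts formula replaces the other two. Applied to the exponential of the score, the formula gives the Gaussian limit. Applied to products of local scores, it gives the consistency of the covariance estimator. Applied on a torus, it shows that identifiability already makes the covariance matrix invertible. We have not found this last fact in the literature on point processes.

Several ingredients are borrowed. Innovations were introduced by Baddeley et al. (2005), and their covariances were computed by Coeurjolly and Rubak (2013). Torrisi (2017) combined integration by parts with Stein's method to obtain Gaussian approximation bounds for innovations; this is the work closest to Step 1 of Section 6.3. Proving a central limit theorem through a differential equation for the characteristic function goes back to Stein (1972), Tikhomirov (1980) and Bolthausen (1982), and it also underlies the lattice theorems cited above. Dereudre and Flimmel (2024) and Frommer and Hanke (2026) obtain variance lower bounds for other statistics from the Georgii–Nguyen–Zessin formula. The absorption of powers of the statistics into the exponential, in (6.1), is close to a lemma of Coeurjolly and Drouilhet (2010).

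Section 2 fixes notation and states the three classical facts we use. Section 3 defines the models and Section 4 states the results. Section 5 discusses examples. The proofs are in Section 6.

## 2. Background on marked Gibbs point processes

As in BCD we work in the plane; the dimension plays no role. Marks belong to a standard Borel probability space $(\mathbb M,\pi)$. A marked point is written $u=x^m$. We put $du=dx\,\pi(dm)$ and abbreviate $\int_{\Lambda\times\mathbb M}$ to $\int_\Lambda$. The letter $\Lambda$ denotes a bounded Borel subset of $\mathbb R^2$, with area $|\Lambda|$. The ball $\mathcal B(x,R)$ is closed, and $\Lambda\oplus R=\bigcup_{x\in\Lambda}\mathcal B(x,R)$.

A configuration $\varphi$ is a locally finite set of marked points, and $\varphi_\Lambda$ is its part located in $\Lambda$. The law of the Poisson process with intensity $du$ is $Q$. For a function $F$ of configurations, set
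$$\nabla_uF(\varphi)=F(\varphi\cup u)-F(\varphi).$$
A measurable function $f(u,\varphi)$ is *invariant* if it is unchanged when $u$ and $\varphi$ are translated together. It has *range* $R$ if $f(x^m,\varphi)=f(x^m,\varphi_{\mathcal B(x,R)})$.

Let $V$ be a real translation invariant energy on finite configurations. Suppose that $\lambda(u,\varphi)=e^{-\nabla_uV(\varphi)}$ is bounded and has finite range. Then $\lambda$ extends to infinite $\varphi$, and so does $V(\psi|\varphi)=V(\psi\cup\varphi)-V(\varphi)$ for finite $\psi$. A process $\Phi$ with law $P$ is *Gibbs* if, for every $\Lambda$, the law of $\Phi_\Lambda$ given $\Phi_{\Lambda^c}$ has a density proportional to $e^{-V(\cdot|\Phi_{\Lambda^c})}$ with respect to the Poisson law on $\Lambda$.

For stationary $P$ and invariant $f$, write
$$\langle f\rangle=\boldsymbol E\int_{\mathbb M}f(0^m,\Phi)\,\lambda(0^m,\Phi)\,\pi(dm).$$
We usually omit the arguments $(u,\Phi)$ inside integrals, so that $\boldsymbol E\int_\Lambda f\lambda\,du=|\Lambda|\langle f\rangle$. A sequence $(\Lambda_n)$ is *regular* if it consists of increasing bounded convex sets whose inradius tends to infinity.

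We use the following facts about a stationary Gibbs measure $P$.

**[GNZ]** (Georgii (1976), Nguyen and Zessin (1979b)). For every measurable $f\ge0$, and hence for every $f$ for which either side converges absolutely,
$$\boldsymbol E\sum_{u\in\Phi}f(u,\Phi\setminus u)=\boldsymbol E\int f(u,\Phi)\,\lambda(u,\Phi)\,du.$$

**[Erg]** (Nguyen and Zessin (1979a)). Let $P$ be ergodic, $(\Lambda_n)$ regular and $f$ invariant with $\langle|f|\rangle<\infty$. Then
$$\frac1{|\Lambda_n|}\sum_{u\in\Phi_{\Lambda_n}}f(u,\Phi\setminus u)\qquad\text{and}\qquad\frac1{|\Lambda_n|}\int_{\Lambda_n}f\lambda\,du$$
both converge to $\langle f\rangle$, almost surely and in $L^1$.

**[Dec]** (Preston (1976)). $P$ is a mixture of ergodic Gibbs measures for the same energy.

## 3. Definition of the marked Gibbs models

Let $\Theta\subset\mathbb R^p$ be compact. The energy is $V(\varphi;\theta)=\theta^Tv(\varphi)$, where $v$ is a translation invariant statistic with values in $\mathbb R^p$. Put
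$$v(u|\varphi)=\nabla_uv(\varphi),\qquad\lambda_\theta(u,\varphi)=e^{-\theta^Tv(u|\varphi)}.$$
Below, $v$ without arguments stands for $v(u|\varphi)$. The data follow a stationary Gibbs measure $P$ whose parameter $\theta^\star$ is interior to $\Theta$, and $\lambda=\lambda_{\theta^\star}$. We make three assumptions.

**[Mod:S]** *Stability*: there is $K\ge0$ such that $\lambda_\theta\le e^K$ for all $\theta\in\Theta$.

**[Mod:L]** *Locality*: there is $D\ge0$ such that $\lambda_\theta$ has range $D$ for all $\theta\in\Theta$.

**[Ident]** *Identifiability*: if $y^Tv(0^m|\varphi)=0$ for $\pi\otimes P$-almost every $(m,\varphi)$, then $y=0$.

Since $\Theta$ spans $\mathbb R^p$, the function $v(u|\varphi)$ has range $D$ as well.

**Remark 1.** These assumptions follow from those of BCD. The first two are theirs. Their identifiability condition provides sets $B_1,\dots,B_\ell$ of positive $\pi\otimes P$-measure such that the matrix $(v_j(0^{m_i}|\varphi_i))_{i,j}$ is injective whenever $(m_i,\varphi_i)\in B_i$ for all $i$. If $y^Tv=0$ almost everywhere, each $B_i$ contains a zero of $y^Tv$, so $y=0$. Their polynomial bound **[Mod:I]** is not needed.

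## 4. MPLE: presentation and asymptotic results

### 4.1. Pseudolikelihood

The process is observed in $\Lambda_n\oplus D^\vee$, where $D^\vee\ge D$ and $(\Lambda_n)$ is regular. The log-pseudolikelihood on $\Lambda$ is
$$LPL_\Lambda(\theta)=-\int_\Lambda\lambda_\theta\,du-\sum_{u\in\Phi_\Lambda}\theta^Tv(u|\Phi\setminus u).\tag{4.1}$$
The maximum pseudolikelihood estimator (MPLE) $\widehat\theta_n$ is any measurable minimizer over $\Theta$ of the continuous function $U_n=-|\Lambda_n|^{-1}LPL_{\Lambda_n}$. Superscripts $(1)$ and $(2)$ denote gradients and Hessians in $\theta$:
$$LPL^{(1)}_\Lambda(\theta)=\int_\Lambda v\,\lambda_\theta\,du-\sum_{u\in\Phi_\Lambda}v(u|\Phi\setminus u),\qquad U_n^{(2)}(\theta)=\frac1{|\Lambda_n|}\int_{\Lambda_n}vv^T\lambda_\theta\,du.\tag{4.2}$$

For asymptotic normality we use the windows of BCD. For $i\in\mathbb Z^2$, let $|i|$ be the maximum norm and $\Delta_i(d)=d\,(i+[-\frac12,\frac12)^2)$. Fix any $\widetilde D>0$ and set
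$$\Delta_i=\Delta_i(\widetilde D),\qquad I_n=\{i:|i|\le n\},\qquad\Lambda_n=\bigcup_{i\in I_n}\Delta_i,\qquad\rho=\lceil D^\vee/\widetilde D\rceil.$$

### 4.2. Asymptotic results of the MPLE

**Theorem 1.** *Assume* **[Mod:S]**, **[Mod:L]** *and* **[Ident]**. *Then $\widehat\theta_n\to\theta^\star$ almost surely.*

**Theorem 2.** *Make the same assumptions. If $P$ is ergodic, then, in distribution,*
$$|\Lambda_n|^{1/2}\,U_n^{(2)}(\theta^\star)\,(\widehat\theta_n-\theta^\star)\to\mathcal N(0,\Sigma),\tag{4.3}$$
*where*
$$\Sigma=\sum_{|i|\le\lceil D\rceil}\boldsymbol E\Big[LPL^{(1)}_{\Delta_0(1)}(\theta^\star)\,LPL^{(1)}_{\Delta_i(1)}(\theta^\star)^T\Big].\tag{4.4}$$
*Whether or not $P$ is ergodic, $\Sigma$ is positive definite and, in distribution,*
$$|\Lambda_n|^{1/2}\,\widehat\Sigma_n(\widehat\theta_n)^{-1/2}\,U_n^{(2)}(\widehat\theta_n)\,(\widehat\theta_n-\theta^\star)\to\mathcal N(0,\mathrm{Id}_p),\tag{4.5}$$
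*where*
$$\widehat\Sigma_n(\theta)=\frac1{|\Lambda_n|}\sum_{\substack{i,j\in I_n\\|i-j|\le\rho}}LPL^{(1)}_{\Delta_i}(\theta)\,LPL^{(1)}_{\Delta_j}(\theta)^T.\tag{4.6}$$
*The left side of (4.5) is well defined with probability tending to one.*

**Remark 2.** These are Theorems 1 and 2 of BCD, without **[Mod:I]** and **[SDP]**. BCD assume ergodicity from the start of their Section 6.2 on, although they do not repeat it in their statement. Section 5.2 shows that (4.3) can fail without it.

## 5. Back to examples

Nothing in this section is used in the proofs.

### 5.1. The classical models

BCD check stability, locality and identifiability for the overlap area, multi-Strauss, $k$-nearest-neighbour multi-Strauss, Strauss disc, Geyer triplet and area-interaction models. By Theorem 2, no further verification is required. This includes the nearest-neighbour model with $k=1$, for which they omit the proof of **[SDP]**. The hard-core variant of the multi-Strauss model is covered by Remark 3.

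### 5.2. Two-type Strauss model

Take $\mathbb M=\{1,2\}$ with $\pi$ uniform. Let $v_1$ and $v_2$ count the points of each type, and let $v_3$ count the pairs of unlike points within distance $D>0$. Take $\Theta\subset\mathbb R^2\times(0,\infty)$ and $\theta^\star=(-a,-a,1)$. The three assumptions hold.

Points of the same type do not interact. So for $y=(1,0,0)^T$, in the notation of Section 6.3, $h'=1$ wherever $h\neq0$. For ergodic $P$ it follows that $\Sigma_{11}=\langle hh'\rangle=\langle h\rangle$, the intensity of type 1.

For large $a$, Georgii and Häggström (1996) construct a stationary Gibbs measure in which the two types have different intensities. Average it with its image under the exchange of types. Then $\Sigma_{11}$ is not constant over the ergodic components. The first coordinate in (4.3) therefore converges to a nontrivial scale mixture of Gaussian laws, which is not Gaussian.

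## 6. Annex: Proofs

### 6.1. Tools

*A uniform bound.* Choose $r>0$ such that the closed ball of centre $\theta^\star$ and radius $2r$ lies in $\Theta$. Let $\|\theta-\theta^\star\|\le r$. Where $v\neq0$, apply **[Mod:S]** to the parameter $\theta-rv/\|v\|$. This gives $\lambda_\theta\le e^{K-r\|v\|}$. Hence there are constants $C_k$ such that
$$\|v\|^k\lambda_\theta\le C_k\qquad\text{for all }k\ge0\text{ and }\|\theta-\theta^\star\|\le r.\tag{6.1}$$
In particular, (4.1) may be differentiated under the integral sign on this ball.

*Reduction to the ergodic case.* The conditional densities defining $P$ are positive, so $P$ and $Q$ have the same null events in any bounded window. Thus, for invariant $f$ of finite range,
$$\langle|f|\rangle=0\iff f(0^m,\varphi)=0\ \text{ for }\pi\otimes Q\text{-almost every }(m,\varphi).\tag{6.2}$$
The right side does not involve $P$, so **[Ident]** passes to the ergodic components in **[Dec]**. Almost sure convergence, convergence in distribution to a fixed law, and positive definiteness of (4.4) are all preserved by mixtures. We may therefore assume that $P$ is ergodic.

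*Integration by parts.* Call $g$ a *test function* if it is invariant, has some finite range $R\ge D$, and $|g|^k\lambda$ is bounded for each $k$. By (6.1), every $y^Tv$ is a test function. The *innovation* of $g$ is
$$S_\Lambda(g)(\varphi)=\sum_{u\in\varphi_\Lambda}g(u,\varphi\setminus u)-\int_\Lambda g(u,\varphi)\,\lambda(u,\varphi)\,du.$$
Adding a point $u=x^m$ affects only the terms located in $\mathcal B(x,R)$, so
$$\nabla_uS_\Lambda(g)=\nabla_uS_{\Lambda\cap\mathcal B(x,R)}(g).\tag{6.3}$$
Put $g'(u,\cdot)=\nabla_uS_{\mathcal B(x,R)}(g)$. This function is invariant and has range $2R$.

**Lemma 3.** *Let $f$ and $g$ be test functions.*

*(a) $S_\Lambda(g)$ has moments of all orders, and for every $F\in L^2(P)$,*
$$\boldsymbol E\big[S_\Lambda(g)\,F\big]=\boldsymbol E\int_\Lambda g\,\nabla_uF\,\lambda\,du.\tag{6.4}$$

*(b) There is an invariant function $\bar g$, with $\langle\bar g^k\rangle<\infty$ for all $k$, such that $|\nabla_uS_\Lambda(g)|\le\bar g(u,\cdot)$ for all $\Lambda$.*

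*(c) Along the squares $\Lambda_n$ of Section 4.1,*
$$\frac1{|\Lambda_n|}\int_{\Lambda_n}f\,\nabla_uS_{\Lambda_n}(g)\,\lambda\,du\to\langle fg'\rangle\quad\text{in }L^1.$$
*Consequently $|\Lambda_n|^{-1}\boldsymbol E[S_{\Lambda_n}(f)S_{\Lambda_n}(g)]\to\langle fg'\rangle$.*

**Proof.** (a) Let $N=|\Phi_\Lambda|$ and
$$W_\Lambda(\varphi)=\sum_{u\in\varphi_\Lambda}|g(u,\varphi\setminus u)|+|\Lambda|\sup(|g|\lambda).$$
By **[GNZ]**, $\boldsymbol EN^k\le e^K|\Lambda|\,\boldsymbol E(N+1)^{k-1}$, so $N$ has all moments by induction. The sum in $W_\Lambda$ satisfies
$$\Big(\sum|g|\Big)^k\le N^k\max|g|^k\le N^{2k}+\sum g^{2k},$$
and the last sum has mean $|\Lambda|\langle g^{2k}\rangle<\infty$. Hence $W_\Lambda$, which dominates $|S_\Lambda(g)|$, has all moments.

Now apply **[GNZ]** to $\mathbf 1_\Lambda(x)\,g(u,\varphi)F(\varphi\cup u)$, and subtract $\boldsymbol E[F\int_\Lambda g\lambda\,du]$ from both sides. This gives (6.4). All terms converge absolutely because $W_\Lambda|F|$ is integrable.

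(b) By (6.3), we may take $\bar g(u,\varphi)=W_{\mathcal B(x,R)}(\varphi\cup u)+W_{\mathcal B(x,R)}(\varphi)$. Let $\Delta$ be a unit square and $W=W_{\Delta\oplus R}$. By **[GNZ]**,
$$\langle\bar g^k\rangle\le2^k\,\boldsymbol E\int_\Delta\big(W(\Phi\cup u)^k+W(\Phi)^k\big)\lambda\,du\le2^k\,\boldsymbol E\big[(|\Phi_\Delta|+e^K)\,W^k\big]<\infty.$$

(c) By (6.3), $\nabla_uS_{\Lambda_n}(g)=g'(u,\cdot)$ for $x\in\Lambda_n$ outside a boundary strip of area $O(n)$. On that strip the two differ by at most $2\bar g$. Replacing the first by the second therefore changes the average by $O(1/n)$ in $L^1$, and **[Erg]** applies to $fg'$. The last assertion follows from (6.4). ∎

### 6.2. Proof of Theorem 1

Let $b$ be the diameter of $\Theta$, and let $\theta^\star+a\in\Theta$. Since $e^{-t}-1+t\ge\frac12t^2e^{-|t|}$,
$$\begin{aligned}U_n(\theta^\star+a)-U_n(\theta^\star)&=a^TU_n^{(1)}(\theta^\star)+\frac1{|\Lambda_n|}\int_{\Lambda_n}\big(e^{-a^Tv}-1+a^Tv\big)\lambda\,du\\&\ge a^TU_n^{(1)}(\theta^\star)+\tfrac12\,a^TM_na,\end{aligned}$$
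where $M_n=|\Lambda_n|^{-1}\int_{\Lambda_n}vv^Te^{-b\|v\|}\lambda\,du$.

By (6.1) and **[Erg]**, almost surely $U_n^{(1)}(\theta^\star)\to\langle v\rangle-\langle v\rangle=0$ and $M_n\to\langle vv^Te^{-b\|v\|}\rangle$. The latter matrix is positive definite by **[Ident]**. For $a=\widehat\theta_n-\theta^\star$ the left side above is at most zero. So there is a constant $C$ such that, almost surely, for all large $n$,
$$\|\widehat\theta_n-\theta^\star\|\le C\,\|U_n^{(1)}(\theta^\star)\|.\tag{6.5}$$
The right side tends to zero. ∎

### 6.3. Proof of Theorem 2

Fix $y\in\mathbb R^p$ and let $h=y^Tv$, a test function of range $D$. Put
$$X_n=\frac{S_{\Lambda_n}(h)}{|\Lambda_n|^{1/2}}=|\Lambda_n|^{1/2}\,y^TU_n^{(1)}(\theta^\star),\qquad A_n=\frac1{|\Lambda_n|}\int_{\Lambda_n}h\,\nabla_uS_{\Lambda_n}(h)\,\lambda\,du,$$
and $\sigma^2=\langle hh'\rangle$. By Lemma 3(c), $A_n\to\sigma^2$ in $L^1$ and $\sigma^2=\lim\boldsymbol EX_n^2\ge0$.

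*Step 1. Asymptotic normality of $X_n$.*

Let $\chi_n(t)=\boldsymbol Ee^{\mathrm itX_n}$. Formula (6.4) with $F=e^{\mathrm itX_n}$ gives
$$\chi_n'(t)=\mathrm i\,\boldsymbol E\big[X_ne^{\mathrm itX_n}\big]=\frac{\mathrm i}{|\Lambda_n|^{1/2}}\,\boldsymbol E\Big[e^{\mathrm itX_n}\int_{\Lambda_n}h\,\big(e^{\mathrm it\nabla_uX_n}-1\big)\lambda\,du\Big].$$
Replacing $e^{\mathrm it\nabla_uX_n}-1$ by $\mathrm it\nabla_uX_n$ turns the right side into $-t\,\boldsymbol E[e^{\mathrm itX_n}A_n]$. We have $|e^{\mathrm is}-1-\mathrm is|\le s^2/2$ and $|\nabla_uX_n|\le|\Lambda_n|^{-1/2}\bar h$. Therefore
$$|\chi_n'(t)+\sigma^2t\,\chi_n(t)|\le|t|\,\boldsymbol E|A_n-\sigma^2|+\frac{t^2\,\langle|h|\bar h^2\rangle}{2|\Lambda_n|^{1/2}}.$$
So the derivative of $e^{\sigma^2t^2/2}\chi_n(t)$ tends to zero uniformly on bounded intervals. Since $\chi_n(0)=1$, we get $\chi_n(t)\to e^{-\sigma^2t^2/2}$, that is, $X_n\to\mathcal N(0,\sigma^2)$.

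*Step 2. Convergence of $\widehat\Sigma_n(\theta^\star)$ and identification of $\sigma^2$.*

Let $Z_i=S_{\Delta_i}(h)$. For $i\in I_n$ define
$$T_i=\sum_{j\in I_n,\ |j-i|\le\rho}Z_j,\qquad Y_i=Z_iT_i-\int_{\Delta_i}h\,\nabla_uT_i\,\lambda\,du.$$
The variable $Z_j$ depends only on the cells $\Delta_k$ with $|k-j|\le\rho$. Thus $\nabla_uT_i=\nabla_uS_{\Lambda_n}(h)$ for $u$ located in $\Delta_i$, and
$$y^T\widehat\Sigma_n(\theta^\star)\,y=A_n+\frac1{|\Lambda_n|}\sum_{i\in I_n}Y_i.$$
By Lemma 3(a,b) and Hölder's inequality, each moment of $Y_i$ is bounded uniformly in $i$ and $n$.

If $|i-j|>2\rho$, then $Y_j$ does not depend on the cell $\Delta_i$. Hence $\nabla_u(T_iY_j)=Y_j\nabla_uT_i$ for $u$ located in $\Delta_i$. Formula (6.4) with $\Lambda=\Delta_i$ and $F=T_iY_j$ then says exactly that $\boldsymbol E[Y_iY_j]=0$. It follows that $\boldsymbol E(\sum_iY_i)^2=O(|\Lambda_n|)$, and so
$$y^T\widehat\Sigma_n(\theta^\star)\,y\to\sigma^2\quad\text{in }L^1.$$

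Taking expectations and using stationarity, we obtain $\sigma^2=\widetilde D^{-2}\sum_{|j|\le\rho}\boldsymbol E[Z_0Z_j]$. But $\sigma^2=\langle hh'\rangle$ depends on neither $\widetilde D$ nor $D^\vee$. The choice $\widetilde D=1$, $D^\vee=D$ gives $\sigma^2=y^T\Sigma y$.

The vector $y$ is arbitrary, and both $\widehat\Sigma_n$ and $\Sigma$ are symmetric. Step 1 and the Cramér–Wold device therefore yield
$$|\Lambda_n|^{1/2}U_n^{(1)}(\theta^\star)\to\mathcal N(0,\Sigma)\ \text{ in distribution},\qquad\widehat\Sigma_n(\theta^\star)\to\Sigma\ \text{ in }L^1.\tag{6.6}$$

*Step 3. Positive definiteness of $\Sigma$.*

Suppose that $\sigma^2=0$; we must show that $y=0$. The function $f=\operatorname{sign}h'$ is a test function. By Lemma 3(c) and the Cauchy–Schwarz inequality,
$$\langle|h'|\rangle^2=\langle fh'\rangle^2\le\langle ff'\rangle\,\langle hh'\rangle=0.$$
By (6.2), $h'=0$ almost everywhere for the Poisson law. In words, adding a point does not change the score. This is a local statement, so we can transfer it to a torus, where there are no boundary terms.

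Let $\mathbb T=\mathbb R^2/L\mathbb Z^2$ with $L>8D$. Its balls of radius $2D$ are copies of planar balls. Hence $v(u|\psi)$, $\lambda$, $h$ and $h'$ are defined for finite configurations $\psi$ on $\mathbb T$. Moreover,
$$v(u|\psi)+v(w|\psi\cup u)=v(w|\psi)+v(u|\psi\cup w).$$
This is clear if $u$ and $w$ are more than $D$ apart. Otherwise only points within $2D$ of $u$ matter, and in the plane both sides equal $v(\psi\cup u\cup w)-v(\psi)$. Consequently
$$v_{\mathbb T}(\{u_1,\dots,u_k\})=\sum_{j=1}^kv(u_j|\{u_1,\dots,u_{j-1}\})$$
does not depend on the order of the points, and $\nabla_uv_{\mathbb T}=v(u|\cdot)$.

Let $P_{\mathbb T}$ have density proportional to $e^{-\theta^{\star T}v_{\mathbb T}(\psi)}\le e^{K|\psi|}$ with respect to the Poisson law on $\mathbb T$. Adding $u$ multiplies this density by $\lambda(u,\psi)$. So Mecke's formula, which is **[GNZ]** for the Poisson law, gives **[GNZ]** for $P_{\mathbb T}$. As $|h|\lambda$ is bounded, (6.4) holds under $P_{\mathbb T}$ for $S=S_{\mathbb T}(h)$ and every bounded $F$. We use it twice.

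First, $\nabla_uS=h'=0$ almost everywhere, so
$$\boldsymbol E_{\mathbb T}|S|=\boldsymbol E_{\mathbb T}\int_{\mathbb T}h\,\nabla_u(\operatorname{sign}S)\,\lambda\,du=0.$$
Second, $H=y^Tv_{\mathbb T}$ satisfies $\nabla_uH=h$, so
$$0=\boldsymbol E_{\mathbb T}[S\arctan H]=\boldsymbol E_{\mathbb T}\int_{\mathbb T}h\,\big(\arctan(H+h)-\arctan H\big)\lambda\,du.$$
(This is the classical argument that harmonic functions of a reversible birth-and-death process are constant.) The last integrand is nonnegative, and positive wherever $h\ne0$. Thus $h=0$ almost everywhere for $P_{\mathbb T}$, and hence for the Poisson law. By (6.2) and **[Ident]**, $y=0$.

*Conclusion step.*

Let $\varepsilon_n=\|\widehat\theta_n-\theta^\star\|$. By (6.5) and (6.6), $\varepsilon_n=O_P(|\Lambda_n|^{-1/2})$. We work on the event $\{\varepsilon_n\le r\}$, whose probability tends to one. There $\widehat\theta_n$ is interior to $\Theta$, so $U_n^{(1)}(\widehat\theta_n)=0$.

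By (6.1), the third derivatives of $U_n$ are bounded by $C_3$ within distance $r$ of $\theta^\star$. Taylor's formula gives, both for $\theta=\theta^\star$ and for $\theta=\widehat\theta_n$,
$$U_n^{(2)}(\theta)\,(\widehat\theta_n-\theta^\star)=-U_n^{(1)}(\theta^\star)+O(\varepsilon_n^2).\tag{6.7}$$
Together with (6.6), this proves (4.3).

By (6.1) again, $\|LPL^{(1)}_{\Delta_i}(\widehat\theta_n)-LPL^{(1)}_{\Delta_i}(\theta^\star)\|\le C_2\widetilde D^2\varepsilon_n$ for every $i$. Hence, for some constant $C$,
$$\|\widehat\Sigma_n(\widehat\theta_n)-\widehat\Sigma_n(\theta^\star)\|\le C\varepsilon_n\Big(1+\frac1{|I_n|}\sum_{i\in I_n}\|LPL^{(1)}_{\Delta_i}(\theta^\star)\|\Big).$$
The bracket has a finite mean that does not depend on $n$. So $\widehat\Sigma_n(\widehat\theta_n)\to\Sigma$ in probability, and $\Sigma$ is positive definite by Step 3. Now (4.5) follows from (6.6), (6.7) and Slutsky's lemma. ∎

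**Remark 3.** A known hard-core distance $\delta\le D$ may be added to the model. Call a configuration *allowed* if it respects the hard core. Set $\lambda_\theta(u,\varphi)=0$ unless $\varphi_{\mathcal B(x,D)}\cup u$ is allowed, and read **[Ident]** on the set $\{\lambda>0\}$.

The law of $\Phi_\Lambda$ is then equivalent to the Poisson law restricted to allowed configurations. To see this, use the conditional density on $\Lambda\oplus D$ and leave $(\Lambda\oplus D)\setminus\Lambda$ empty. Accordingly, for $f$ of range $R\ge D$, restrict the right side of (6.2) to pairs for which $\varphi_{\mathcal B(0,R)}\cup0^m$ is allowed. In Step 3, restrict the density of $P_{\mathbb T}$ to allowed configurations. The rest of the proof is unchanged, since every integral in $u$ carries the factor $\lambda_\theta$.
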